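\documentclass[reqno,11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cond}[thm]{Condition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bV}{\mathbf{Var}\,}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\bs}{\boldsymbol{\sigma}}
\newcommand{\bt}{\boldsymbol{\tau}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sA}{\mathsf{A}}
\DeclareMathOperator{\TW}{TW}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Free energy of the bipartite spherical Sherrington--Kirkpatrick model\\ without contour integrals}
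\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Baik and Lee proved that the free energy of the bipartite spherical Sherrington--Kirkpatrick model has Gaussian fluctuations at high temperature and GOE Tracy--Widom fluctuations at low temperature. We give a short proof of their theorem. Up to a determinant, the partition function is the expectation of an explicit bell-shaped function of a sum of independent negative binomial variables. A Gaussian approximation of this sum settles the high temperature case, and Markov's inequality settles the low temperature case. The proof also corrects two terms in the stated mean of the Gaussian limit.
\end{abstract}

\section{Introduction}

\subsection{Bipartite SSK}

In the bipartite spherical Sherrington--Kirkpatrick (SSK) model, a configuration is a pair of vectors $\bs\in\R^{N_1}$ and $\bt\in\R^{N_2}$ with $\|\bs\|^2=N_1$ and $\|\bt\|^2=N_2$. The two vectors interact through an $N_1\times N_2$ random matrix $J$, with Hamiltonian
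\begin{equation}\label{eq:H}
 H(\bs,\bt)=\frac1{\sqrt N}\,\bs^TJ\bt,\qquad N=N_1+N_2 .
\end{equation}

Auffinger and Chen \cite{AC} found the limit of the free energy at sufficiently high temperature. Baik and Lee \cite{BL} located the critical temperature and determined the limit and the fluctuations on both sides of it, for general disorder. The critical window was treated by Collins-Woodfin and Le \cite{CWL} for Gaussian disorder. See \cite{Subag,CM} for the limiting free energy of more general multi-species spherical models, and \cite{survey} for a survey of fluctuation results.

The purpose of this paper is to give a simpler proof of the theorem of Baik and Lee. We recover their limit laws at every non-critical temperature, as well as their expansions of the free energy in terms of the eigenvalues of $J^TJ$.

\subsection{Spherical integrals and contour integrals}

The proofs in \cite{BL,CWL} extend a method developed for the usual SSK model in \cite{KTJ,BL16}. They express the partition function as a double contour integral and apply steepest descent at a random critical point. The difficult step is the lower bound at low temperature. There the critical point lies within $N^{-1+\epsilon}$ of a branch point and the integrand oscillates. In \cite{BL}, one contour is deformed as a function of the other variable, the integral is truncated and approximately factorized, and one factor is bounded by studying the shape of its steepest-descent curve.

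The partition function is also a rank one rectangular spherical integral. Benaych-Georges \cite{BG} found its leading exponential order for small argument by a Gaussian change of measure, following the work of Guionnet and Ma\"ida \cite{GM} on the symmetric case. In statistics, it appears as a likelihood ratio in a spiked Gaussian model. Johnstone and Onatski \cite{JO} analyzed this ratio in the regime corresponding to high temperature, using a single contour integral \cite{DJ} and uniform asymptotics of Bessel functions.

\subsection{Connection to sums of independent random variables}

We work with the Taylor series of the partition function in the inverse temperature. Its terms are nonnegative, so there is no cancellation to control. If $\lambda_1\ge\lambda_2\ge\cdots$ are the eigenvalues of $J^TJ/N$, then for every $z>\lambda_1$ the series equals
\[
 \prod_i\Big(1-\frac{\lambda_i}{z}\Big)^{-1/2}\;\bE\, w(K),\qquad K=\sum_i K_i .
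\]
Here the $K_i$ are independent negative binomial variables with parameters $\lambda_i/z$, and $w$ is an explicit weight with a single peak, of width $\sqrt N$.

At high temperature, an explicit deterministic $z$ centers $K$ at the peak, and $\bE\,w(K)$ is asymptotically a one-dimensional Gaussian integral. At low temperature, we take $z$ just above $\lambda_1$. The mean of $K$ then falls short of the peak, but $K_1$ is so spread out that it can make up the difference at negligible cost. Hence $\bE\,w(K)$ may be replaced by $\max w$. This observation, Lemma~\ref{lem:jump}, takes the place of the low temperature contour analysis.

The ingredients are classical. The series is the rank one case of the zonal polynomial expansion of a hypergeometric function \cite{James}, which also underlies \cite{DJ}. Distributions such as that of $K$ were used by Robbins and Pitman \cite{RP} for quadratic forms in normal variables. The role of $K_1$ is that of the ground state in the condensation of an ideal Bose gas; see \cite{CD} for a probabilistic treatment. We are not aware of an earlier derivation of the free energy fluctuations along these lines.

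No result of \cite{BL} is used. We quote the same three facts from random matrix theory as that paper does: rigidity, the central limit theorem for linear statistics, and the Tracy--Widom law. They are stated as Propositions~\ref{prop:rigid}, \ref{prop:clt} and~\ref{prop:tw}.

\subsection{Organization of the paper}

Section~\ref{sec:results} contains the statements and the series representation. Section~\ref{sec:series} collects the estimates common to both regimes. The series is evaluated at high temperature in Section~\ref{sec:high} and at low temperature in Section~\ref{sec:low}. Theorems~\ref{thm:eig} and~\ref{thm:main} are deduced in Sections~\ref{sec:pfeig} and~\ref{sec:pfmain}.

\section{Results}\label{sec:results}

Theorems~\ref{thm:lln}, \ref{thm:main} and~\ref{thm:eig} are the theorems of \cite{BL} with the same numbers, subject to the corrections noted below. All references to formulas and statements of \cite{BL} are to the arXiv version of November 2017.

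\subsection{Definitions}

The entries of $J$ are i.i.d.\ real random variables with mean $0$, variance $1$ and finite moments of all orders. We put $W_4=\E J_{11}^4$. Let $\omega_n$ be the uniform probability measure on the sphere of radius $\sqrt n$ in $\R^n$. For $\beta>0$, the partition function and the free energy are
\[
 Z=\iint e^{\beta H(\bs,\bt)}\,\dd\omega_{N_1}(\bs)\,\dd\omega_{N_2}(\bt),
 \qquad F_{N_1,N_2}(\beta)=\frac1N\log Z .
\]
We let $N\to\infty$ in such a way that, for some $r_1,r_2,\delta>0$,
\begin{equation}\label{eq:ratio}
 N_1/N=r_1+O(N^{-1-\delta}),\qquad N_2/N=r_2+O(N^{-1-\delta}).
\end{equation}
An event holds \emph{with high probability} if its complement has probability $O(N^{-D})$ for every $D>0$.

\subsection{Limiting free energy}

Put $\beta_c=(r_1r_2)^{-1/4}$ and $\sS=(\sqrt{r_1}-\sqrt{r_2})^2+4r_1r_2\beta^2$. Let $F(\beta)=r_1r_2\beta^2/2$ for $\beta\le\beta_c$, and for $\beta>\beta_c$ let
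\begin{equation}\label{eq:F}
\begin{split}
 F(\beta)={}&\frac{(\sqrt{r_1}+\sqrt{r_2})\sqrt{\sS}-\sqrt{r_1r_2}-1}{2}
 -\frac{r_1-r_2}{4}\log\frac{\sqrt{\sS}+\sqrt{r_1}-\sqrt{r_2}}{\sqrt{\sS}-\sqrt{r_1}+\sqrt{r_2}}\\
 &-\frac{r_2}4\log r_1-\frac{r_1}4\log r_2-\frac12\log\beta .
\end{split}
\end{equation}

\begin{thm}\label{thm:lln}
For every $\beta>0$, $F_{N_1,N_2}(\beta)\to F(\beta)$ in probability.
\end{thm}

\begin{proof}
For $\beta\ne\beta_c$, apply Theorem~\ref{thm:main}. The case $\beta=\beta_c$ follows because $F$ is continuous and $Z$ is nondecreasing in $\beta$, by \eqref{eq:series} below.
\end{proof}

\subsection{Fluctuations of the free energy}

The main theorem is the following.

\begin{thm}\label{thm:main}
As $N\to\infty$, the following limits hold in distribution.
\begin{enumerate}[(i)]
\item If $0<\beta<\beta_c$, then $N(F_{N_1,N_2}(\beta)-F(\beta))\Rightarrow\mathcal N(\mu,\sigma^2)$, where
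\begin{align*}
 \mu&=\frac14\log(1-r_1r_2\beta^4)+(W_4-3)\frac{r_1r_2\beta^4}{4},\\
 \sigma^2&=-\frac12\log(1-r_1r_2\beta^4)+(W_4-3)\frac{r_1r_2\beta^4}{4}.
\end{align*}
\item If $\beta>\beta_c$, then $\sA^{-1}N^{2/3}(F_{N_1,N_2}(\beta)-F(\beta))\Rightarrow\TW$, where $\TW$ is the GOE Tracy--Widom law and
\[
 \sA=\frac{(\sqrt{r_1}+\sqrt{r_2})^{1/3}(\sqrt{\sS}-\sqrt{r_1}-\sqrt{r_2})}{4(r_1r_2)^{1/6}} .
\]
\end{enumerate}
\end{thm}

\begin{rem}
The mean printed in \cite{BL} has an extra term $-\log2$, which also appears in Theorem~2.4(i) there, and has the opposite sign in front of $W_4-3$. Both are slips in computation. The first arises in Lemma~4.3 of that paper, where the Gaussian integral equals $2\pi/\sqrt D$ rather than $\pi/\sqrt D$. The second arises in Proposition~7.1 there, in the mean of a linear statistic; Remark~\ref{rem:sign} gives a direct check of the sign. For Gaussian disorder the corrected values satisfy $\mu=-\sigma^2/2$, in agreement with the identity $\E Z=e^{\beta^2N_1N_2/(2N)}$.
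\end{rem}

\subsection{Free energy and eigenvalues}

By symmetry we may take $N_1\ge N_2$. \emph{From here through Section~\ref{sec:pfeig}, $r_1$ and $r_2$ denote the exact ratios $N_1/N$ and $N_2/N$.} These converge, so a fixed non-critical $\beta$ stays away from $(r_1r_2)^{-1/4}$ for large $N$. Set
\[
 \rho=\sqrt{r_1r_2},\qquad d_\pm=1\pm2\rho=(\sqrt{r_1}\pm\sqrt{r_2})^2,\qquad L=\frac{\rho^2N}{2},
\]
and
\[
 q(u)=(1+r_1u)(1+r_2u)=1+u+\rho^2u^2 .
\]
Note that $\beta_c^2=1/\rho$. Let $\lambda_1\ge\dots\ge\lambda_{N_2}\ge0$ be the eigenvalues of $J^TJ/N$; those used in \cite{BL} are $\lambda_i/r_1$. The empirical measure and the Marchenko--Pastur law are
\[
 \nu_N=\frac1{N_2}\sum_{i=1}^{N_2}\delta_{\lambda_i},\qquad
 \dd\nu(x)=\frac{\sqrt{(d_+-x)(x-d_-)}}{2\pi r_2x}\,\mathbf 1_{(d_-,d_+)}(x)\,\dd x .
\]

\begin{thm}\label{thm:eig}
For each $\epsilon>0$, the following expansions are valid with high probability.
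\begin{enumerate}[(i)]
\item If $0<\beta<\beta_c$ and $z_c=q(\beta^2)/\beta^2$, then
\[
\begin{split}
 F_{N_1,N_2}(\beta)=F(\beta)&-\frac1{2N}\bigg[\sum_{i=1}^{N_2}\log(z_c-\lambda_i)-N_2\int\log(z_c-x)\,\dd\nu(x)\bigg]\\
 &+\frac1{2N}\log(1-r_1r_2\beta^4)+O(N^{-2+\epsilon}).
\end{split}
\]
\item If $\beta>\beta_c$, then
\[
 F_{N_1,N_2}(\beta)=F(\beta)+\frac{\sqrt{\sS}-\sqrt{d_+}}{4\sqrt{d_+}}\,(\lambda_1-d_+)+O(N^{-1+\epsilon}).
\]
\end{enumerate}
\end{thm}

The right-hand sides depend smoothly on the ratios, so using the limits in \eqref{eq:ratio} instead adds an error $O(N^{-1-\delta})$. In \cite{BL} this error is present in the proof of Proposition~4.4, although it is not displayed in the theorem.

\subsection{Series representation}

We write $\bP$ and $\bE$ for probability and expectation over auxiliary variables, with $J$ held fixed. Given $z>\lambda_1$, let $K_1,\dots,K_{N_2}$ be independent, with the negative binomial laws
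\begin{equation}\label{eq:NB}
 \bP(K_i=k)=\Big(1-\frac{\lambda_i}z\Big)^{1/2}\frac1{4^k}\binom{2k}{k}\Big(\frac{\lambda_i}{z}\Big)^k,\qquad k=0,1,2,\dots .
\end{equation}
Equivalently, $\bE s^{K_i}=(z-\lambda_i)^{1/2}(z-s\lambda_i)^{-1/2}$ for $|s|\le1$. Put $K=K_1+\dots+K_{N_2}$.

\begin{lem}\label{lem:rep}
For every matrix $J$ and every $z>\lambda_1$,
\[
 Z=\prod_{i=1}^{N_2}\Big(1-\frac{\lambda_i}z\Big)^{-1/2}\,\bE\,w(K),
 \qquad\text{where}\quad w(k)=\prod_{j=0}^{k-1}\frac{\beta^2z}{q(j/L)} .
\]
\end{lem}

\begin{proof}
Let $\bx\in\R^{N_1}$ and $\by\in\R^{N_2}$ be independent standard Gaussian vectors, and define $H(\bx,\by)$ by \eqref{eq:H}. For small real $t$,
\[
 \bE e^{tH(\bx,\by)}=\bE e^{t^2\|J\by\|^2/(2N)}=\prod_i(1-t^2\lambda_i)^{-1/2}=:\sum_{k\ge0}c_kt^{2k}.
\]
Write $\bx=R_1\bs$ and $\by=R_2\bt$, where $\bs,\bt$ are uniform on their spheres, $N_1R_1^2$ and $N_2R_2^2$ are chi-squared, and all four variables are independent. Since $H$ is bilinear,
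\[
 (2k)!\,c_k=\bE (R_1R_2)^{2k}\;\bE H(\bs,\bt)^{2k},\qquad
 \bE (R_1R_2)^{2k}=\prod_{j=0}^{k-1}\Big(1+\frac{2j}{N_1}\Big)\Big(1+\frac{2j}{N_2}\Big)=\prod_{j=0}^{k-1}q(j/L).
\]
The variable $H(\bs,\bt)$ is bounded and symmetric. Expanding the exponential in $Z$ therefore gives
\begin{equation}\label{eq:series}
 Z=\sum_{k\ge0}c_k\prod_{j=0}^{k-1}\frac{\beta^2}{q(j/L)}=\sum_{k\ge0}c_kz^{-k}w(k).
\end{equation}
Comparing generating functions, we see that $\bP(K=k)=c_kz^{-k}\prod_i(1-\lambda_i/z)^{1/2}$.
\end{proof}

\section{Random series}\label{sec:series}

\subsection{Condition on the eigenvalues}

Fix $0<\epsilon<1/4$, and put $\Delta=N^{-1+\epsilon}$ and $\kappa=\Delta^{2/3}$. In Sections~\ref{sec:series}--\ref{sec:low}, $N$ is large and $J$ is any matrix satisfying the condition below. The constants $c,C>0$, and those implicit in $O(\cdot)$, depend on neither $N$ nor $J$.

\begin{cond}[Rigidity]\label{cond}
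We have $|\lambda_1-d_+|\le\kappa$ and $\sup_{x}|\nu_N((x,\infty))-\nu((x,\infty))|\le\Delta$.
\end{cond}

\subsection{Transforms of the spectral measures}

For $z>\lambda_1$, define
\[
 \Lambda_N(z)=-\frac1{r_1}\int\log\Big(1-\frac xz\Big)\dd\nu_N(x),\qquad
 U_N(z)=-z\Lambda_N'(z)=\frac1{r_1}\int\frac{x}{z-x}\,\dd\nu_N(x).
\]
Since $L/r_1=N_2/2$, Lemma~\ref{lem:rep} and \eqref{eq:NB} give
\begin{equation}\label{eq:basic}
 \log Z=L\Lambda_N(z)+\log\bE\,w(K),\qquad \bE K=LU_N(z),\qquad \bV K=-LzU_N'(z).
\end{equation}

For $z\ge d_+$, define $\Lambda(z)$ and $U(z)$ in the same way from $\nu$. The standard formula for the Stieltjes transform of the Marchenko--Pastur law reads
\begin{equation}\label{eq:U}
 U(z)=\frac{z-1-\sqrt{(z-d_-)(z-d_+)}}{2\rho^2}.
\end{equation}
Thus $U:[d_+,\infty)\to(0,1/\rho]$ is the inverse of the decreasing function $u\mapsto q(u)/u$ on $(0,1/\rho]$. Let
\begin{equation}\label{eq:Psi}
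 \Psi(u)=\int_0^u\frac{sq'(s)}{q(s)}\,\dd s=2u-\frac{\log(1+r_1u)}{r_1}-\frac{\log(1+r_2u)}{r_2}.
\end{equation}
The substitution $t=q(s)/s$ shows that
\begin{equation}\label{eq:Lambda}
 \Lambda(z)=\int_z^\infty U(t)\,\frac{\dd t}{t}=U(z)-\Psi(U(z)).
\end{equation}

If $f$ is smooth and increasing on $[0,d_++\kappa]$ and $f(0)=0$, then Condition~\ref{cond} and integration by parts give $|\int f\,\dd\nu_N-\int f\,\dd\nu|\le\Delta f(d_++\kappa)$. Hence, at every $z\ge d_++2\kappa$,
\begin{equation}\label{eq:compare}
 |\Lambda_N-\Lambda|\le C\Delta\log N,\qquad
 |U_N-U|\le\frac{C\Delta}{z-d_+},\qquad
 |U_N'-U'|\le\frac{C\Delta}{(z-d_+)^2}.
\end{equation}

\subsection{The weight}

The next lemma is a form of Stirling's formula.

\begin{lem}\label{lem:w}
Suppose that $\beta^2z=q(b)$, with $b$ in a fixed compact subset of $(0,\infty)$, and put $a=q'(b)/q(b)$. There are bounded coefficients $a_1,a_3$, independent of $k$, such that uniformly in $k\ge0$,
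\begin{equation}\label{eq:w}
 \frac{w(k)}{e^{L\Psi(b)}\sqrt{q(b)}}=\Big(1+\frac{a_1x+a_3x^3}{\sqrt L}\Big)e^{-ax^2/2}+O(N^{-1}),
 \qquad x=\frac{k-Lb}{\sqrt L}.
\end{equation}
The maximum of $w$ is attained at $k_*=\lceil Lb\rceil$, and $\log w(k_*)=L\Psi(b)+O(1)$.
\end{lem}

\begin{proof}
Since $w(k+1)/w(k)=q(b)/q(k/L)$, the weight increases up to $k_*$ and is nonincreasing afterwards. Let $h(u)=\int_0^u\log(q(b)/q(s))\,\dd s$. Then $h'(b)=0$ and $h''(b)=-a$, and integration by parts gives $h(b)=\Psi(b)$. For $|x|\le\log N$, the trapezoidal rule and Taylor's theorem yield
\begin{align*}
 \log w(k)&=Lh(k/L)+\tfrac12\log q(k/L)+O(N^{-1})\\
 &=L\Psi(b)+\tfrac12\log q(b)-\frac{ax^2}2+\frac{a_1x+a_3x^3}{\sqrt L}+O\Big(\frac{1+x^4}N\Big),
\end{align*}
with $a_1=a/2$ and $a_3=h'''(b)/6$. Exponentiating proves \eqref{eq:w} in this range, because $(1+x^6)e^{-ax^2/2}$ is bounded. In particular, the left-hand side of \eqref{eq:w} is $O(N^{-1})$ at the two outermost integers of the range, and by monotonicity also beyond them. The right-hand side is $O(N^{-1})$ there as well. The last assertion is the case $k=k_*$.
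\end{proof}

\section{High temperature}\label{sec:high}

When $\beta<\beta_c$, we can choose $z$ so that $K$ is centered at the peak of the weight.

\begin{prop}\label{prop:high}
Assume Condition~\ref{cond} and let $0<\beta<\beta_c$. Then
\[
 \log Z=L\beta^2+L\big(\Lambda_N(z_c)-\Lambda(z_c)\big)+\tfrac12\log(1-\rho^2\beta^4)+O(N^{-1+2\epsilon}).
\]
\end{prop}

\begin{proof}
Take $b=\beta^2<1/\rho$ and $z=z_c=q(b)/b$. Then $\beta^2z=q(b)$, $U(z)=b$, and $z-d_+=(1-\rho b)^2/b\ge c$. Put
\[
 X=\frac{K-Lb}{\sqrt L},\qquad v=-zU'(z)>0,\qquad \xi=\sqrt N\Delta=N^{-1/2+\epsilon}.
\]
By \eqref{eq:basic} and \eqref{eq:compare}, $\bE X=O(\xi)$ and $\bV X=v+O(\xi^2)$. We have $\bE e^{\ii tX}=e^{g(t)}$, where
\[
 g(t)=-\ii tb\sqrt L+\frac12\sum_{j=1}^{N_2}\log\frac{z-\lambda_j}{z-\lambda_je^{\ii t/\sqrt L}} .
\]
The denominators have real part at least $z-\lambda_1\ge c$, so $g'''=O(N^{-1/2})$ and $g^{(4)}=O(N^{-1})$ on all of $\R$. Since $\re g$ is even and $\im g$ is odd, Taylor's theorem gives
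\[
 \re g(t)=-\frac{vt^2}2+O\big(\xi^2(1+t^4)\big),\qquad \im g(t)=O\big(\xi(1+|t|^3)\big).
\]
Now $\re g\le0$, and the exponential is $1$-Lipschitz on $(-\infty,0]$. Using $|1-\cos\theta|\le\theta^2$ and $|\sin\theta|\le|\theta|$, we obtain, for all real $t$,
\begin{equation}\label{eq:cf}
 \bE\cos(tX)=e^{-vt^2/2}+O\big(\xi^2(1+t^6)\big),\qquad \bE\sin(tX)=O\big(\xi(1+|t|^3)\big).
\end{equation}

Let $a$ be as in Lemma~\ref{lem:w}, and let $T\sim\mathcal N(0,a)$ be independent of $X$. Then $e^{-ax^2/2}=\bE\cos(Tx)$. Differentiating in $x$ shows that $xe^{-ax^2/2}$ and $x^3e^{-ax^2/2}$ are linear combinations, with bounded coefficients, of $\bE[T\sin(Tx)]$ and $\bE[T^3\sin(Tx)]$. Hence \eqref{eq:cf} at $t=T$ gives
\[
 \bE e^{-aX^2/2}=(1+av)^{-1/2}+O(\xi^2),\qquad \bE\big[(a_1X+a_3X^3)e^{-aX^2/2}\big]=O(\xi).
\]
By Lemma~\ref{lem:w}, and since $L^{-1/2}=O(\xi)$,
\[
 \log\bE\,w(K)=L\Psi(b)+\frac12\log\frac{q(b)}{1+av}+O(\xi^2).
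\]
Differentiating the identity $\log z=\log q(U(z))-\log U(z)$ gives $1/v=1/b-a$. Therefore
\[
 \frac{q(b)}{1+av}=q(b)-bq'(b)=1-\rho^2b^2 .
\]
Also $\Psi(b)=b-\Lambda(z_c)$ by \eqref{eq:Lambda}. The proposition now follows from \eqref{eq:basic}.
\end{proof}

\section{Low temperature}\label{sec:low}

When $\beta>\beta_c$, we use only the trivial bounds
\begin{equation}\label{eq:sandwich}
 w(k_*)\,\bP(K=k_*)\le\bE\,w(K)\le w(k_*).
\end{equation}

\subsection{Lower bound for a single term}

The following lemma holds for every matrix $J$.

\begin{lem}\label{lem:jump}
For every $z>\lambda_1$ and every integer $k\ge\bE K$,
\[
 \bP(K=k)\ge\frac{(1-\lambda_1/z)^{1/2}\,(\lambda_1/z)^k}{(k+1)(2k+1)} .
\]
\end{lem}

\begin{proof}
Let $K'=K-K_1$. Markov's inequality gives $\bP(K'\le k)\ge1-\frac{k}{k+1}=\frac1{k+1}$. By independence,
\[
 \bP(K=k)\ge\bP(K'\le k)\min_{0\le j\le k}\bP(K_1=j).
\]
Now use \eqref{eq:NB} and the bound $\binom{2j}{j}\ge4^j/(2j+1)$.
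\end{proof}

\subsection{The transforms near the largest eigenvalue}

We will take $z$ much closer to $\lambda_1$ than \eqref{eq:compare} allows, so we extend those estimates.

\begin{lem}\label{lem:edge}
Assume Condition~\ref{cond} and put $z_0=d_++2\kappa$. For $\lambda_1+\Delta\le z\le z_0$,
\[
 U_N(z)=\frac1\rho+O\Big(\frac{\Delta}{z-\lambda_1}\Big),\qquad
 \Lambda_N(z)=\Lambda(d_+)-\frac1\rho\log\frac z{d_+}+O(\Delta\log N).
\]
\end{lem}

\begin{proof}
By \eqref{eq:U}, $U=1/\rho+O(\kappa^{1/2})$ on $[d_+,z_0]$ and $U'(z_0)=O(\kappa^{-1/2})$. Since $\Delta=\kappa^{3/2}$, \eqref{eq:compare} gives the same estimates for $U_N(z_0)$ and $U_N'(z_0)$. For $x\le\lambda_1$ we have $\frac{z_0-x}{z-x}\le\frac{z_0-\lambda_1}{z-\lambda_1}$, and $z_0-\lambda_1\le3\kappa$. Hence
\[
 0\le U_N(z)-U_N(z_0)=\frac{z_0-z}{r_1}\int\frac{x\,\dd\nu_N(x)}{(z-x)(z_0-x)}
 \le\frac{9\kappa^2}{z-\lambda_1}|U_N'(z_0)|\le\frac{C\Delta}{z-\lambda_1}.
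\]
As $\kappa^{1/2}\le3\Delta/(z-\lambda_1)$, this proves the first claim. Integrating the estimates on $U_N$ and $U$ against $\dd t/t$, we get
\[
 \Lambda_N(z)-\Lambda_N(z_0)=\frac1\rho\log\frac{z_0}z+O(\Delta\log N),\qquad
 \Lambda(d_+)-\Lambda(z_0)=\frac1\rho\log\frac{z_0}{d_+}+O(\Delta).
\]
Subtract these and apply \eqref{eq:compare} at $z_0$ to obtain the second claim.
\end{proof}

\subsection{The series in the low temperature regime}

For $\beta>\beta_c$, let $b_+$ be the positive solution of $q(b_+)=\beta^2d_+$. Since $q(1/\rho)=\beta_c^2d_+$, we have $b_+\ge1/\rho+c$.

\begin{prop}\label{prop:low}
Assume Condition~\ref{cond} and let $\beta>\beta_c$. Then
\[
 \frac1L\log Z=\Lambda(d_+)+\Psi(b_+)+\frac{b_+-1/\rho}{d_+}\,(\lambda_1-d_+)+O(\Delta\log N).
\]
\end{prop}

\begin{proof}
Take $z=\lambda_1+\eta$ with $\eta=\Delta\log N\le\kappa$, and define $b>0$ by $q(b)=\beta^2z$. Then $b=b_++O(\kappa)$, whereas $U_N(z)=1/\rho+O(1/\log N)$ by Lemma~\ref{lem:edge}. Therefore
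\[
 \bE K=LU_N(z)\le Lb\le k_*=O(N).
\]
Lemma~\ref{lem:jump} gives $\log\bP(K=k_*)\ge-C(\log N+N\eta)\ge-2CN\eta$. By \eqref{eq:basic}, \eqref{eq:sandwich} and Lemma~\ref{lem:w},
\[
 \frac1L\log Z=\Lambda_N(z)+\Psi(b)+O(\eta).
\]
The first term is evaluated in Lemma~\ref{lem:edge}. For the second, since $q(b)/q(b_+)=z/d_+$,
\[
 \Psi(b)-\Psi(b_+)=\int_{b_+}^b\frac{sq'(s)}{q(s)}\,\dd s=b_+\log\frac{z}{d_+}+O(\kappa^2).
\]
Finally, $\kappa^2\le\eta$ and $\log(z/d_+)=(\lambda_1-d_+)/d_++O(\eta)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:eig}}\label{sec:pfeig}

Condition~\ref{cond} holds with high probability by the following known result.

\begin{prop}[Rigidity of the eigenvalues]\label{prop:rigid}
For every $\epsilon>0$, with high probability,
\[
 |\lambda_1-d_+|\le N^{-2/3+\epsilon},\qquad \sup_x|\nu_N((x,\infty))-\nu((x,\infty))|\le N^{-1+\epsilon}.
\]
\end{prop}

This is the counting function form of the statement that every eigenvalue lies within $N^\epsilon$ local spacings of the corresponding quantile of $\nu$. It goes back to \cite[Theorem~3.3]{PY}. Under our moment assumption it is \cite[Theorem~2.10]{BEKYY}, except for the small eigenvalues when the two limiting ratios coincide. In that case \eqref{eq:ratio} forces $N_1=N_2$ for large $N$, and the counting bound follows from \cite[(1.12)]{AEK}.

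We may therefore apply Propositions~\ref{prop:high} and~\ref{prop:low} with arbitrarily small $\epsilon$. It remains to identify the constants.

\subsection{High temperature case}

We have $L\beta^2=NF(\beta)$ and, by the definitions of $\Lambda_N$ and $\Lambda$,
\[
 L\big(\Lambda_N(z_c)-\Lambda(z_c)\big)=-\frac12\bigg[\sum_{i=1}^{N_2}\log(z_c-\lambda_i)-N_2\int\log(z_c-x)\,\dd\nu(x)\bigg].
\]
Part (i) is thus Proposition~\ref{prop:high} divided by $N$.

\subsection{Low temperature case}

We multiply the formula in Proposition~\ref{prop:low} by $L/N=\rho^2/2$. Solving the quadratic equation for $b_+$ gives $2\rho^2b_+=\sqrt{d_+\sS}-1$. The coefficient of $\lambda_1-d_+$ becomes
\[
 \frac{\rho^2(b_+-1/\rho)}{2d_+}=\frac{\sqrt{d_+\sS}-d_+}{4d_+}=\frac{\sqrt{\sS}-\sqrt{d_+}}{4\sqrt{d_+}},
\]
as required. For the constant term, put
\[
 B_1=\frac{1+r_1b_+}{1+r_1/\rho}=\frac{\sqrt{\sS}-\sqrt{r_1}+\sqrt{r_2}}{2\sqrt{r_2}},\qquad
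 B_2=\frac{1+r_2b_+}{1+r_2/\rho}=\frac{\sqrt{\sS}+\sqrt{r_1}-\sqrt{r_2}}{2\sqrt{r_1}} .
\]
By \eqref{eq:Lambda}, $\Lambda(d_+)=1/\rho-\Psi(1/\rho)$. Hence \eqref{eq:Psi} gives
\begin{align*}
 \frac{\rho^2}2\big(\Lambda(d_+)+\Psi(b_+)\big)
 &=\rho^2b_+-\frac\rho2-\frac{r_2}2\log B_1-\frac{r_1}2\log B_2\\
 &=\frac{\sqrt{d_+\sS}-\rho-1}2-\frac14\log(B_1B_2)-\frac{r_1-r_2}4\log\frac{B_2}{B_1}.
\end{align*}
This equals \eqref{eq:F}, because $B_1B_2=\rho\beta^2$ and $\frac14\log\rho+\frac{r_1-r_2}8\log\frac{r_2}{r_1}=\frac{r_2}4\log r_1+\frac{r_1}4\log r_2$. Part (ii) is proved. \qed

\section{Proof of Theorem~\ref{thm:main}}\label{sec:pfmain}

As in \cite{BL}, we combine Theorem~\ref{thm:eig} with two limit theorems for sample covariance matrices. In this section $r_1,r_2$ are again the limits in \eqref{eq:ratio}. The resulting error $O(N^{-1-\delta})$ in Theorem~\ref{thm:eig} is negligible in both regimes.

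\subsection{High temperature}

\begin{prop}[Linear statistics]\label{prop:clt}
Let $\varphi$ be a real function that is analytic in a neighborhood of $[0,d_+]$, and let
$\varphi_\ell=\frac1{2\pi}\int_{-\pi}^\pi\varphi(1+2\rho\cos\theta)\cos(\ell\theta)\,\dd\theta$.
Then $\sum_i\varphi(\lambda_i)-N_2\int\varphi\,\dd\nu\Rightarrow\mathcal N(M,V)$, where
\[
 M=\sum_{\ell\ge1}\varphi_{2\ell}+(W_4-3)\varphi_2,\qquad V=2\sum_{\ell\ge1}\ell\varphi_\ell^2+(W_4-3)\varphi_1^2 .
\]
\end{prop}

This is the theorem of Bai and Silverstein \cite{BS}, extended to general $W_4$ by Pan and Zhou \cite{PZ}. The expressions for $M$ and $V$ are the unit circle integrals in the appendix of \cite{WY}, written in terms of Fourier coefficients. Those papers center at the exact ratio, which makes no difference under \eqref{eq:ratio}.

\begin{rem}\label{rem:sign}
For $\varphi(x)=x^2$, the proposition gives $M=(W_4-2)\rho^2$. This agrees with the exact identity $\E\Tr(J^TJ)^2=N_1N_2(N+W_4-2)$, and so confirms the sign of the fourth moment term.
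\end{rem}

Take $\varphi(x)=\log(z_c-x)$ and put $s=\rho\beta^2<1$. Since
\[
 z_c-1-2\rho\cos\theta=\beta^{-2}|1-se^{\ii\theta}|^2,
\]
we have $\varphi_\ell=-s^\ell/\ell$ for $\ell\ge1$. Therefore
\[
 M=\frac12\log(1-s^2)-(W_4-3)\frac{s^2}2,\qquad V=-2\log(1-s^2)+(W_4-3)s^2 .
\]
By Theorem~\ref{thm:eig}(i), $N(F_{N_1,N_2}(\beta)-F(\beta))$ converges to a Gaussian variable with mean $\frac12\log(1-s^2)-\frac M2=\mu$ and variance $\frac V4=\sigma^2$. This is part (i).

\subsection{Low temperature}

\begin{prop}[Largest eigenvalue]\label{prop:tw}
We have $\rho^{1/3}d_+^{-2/3}N^{2/3}(\lambda_1-d_+)\Rightarrow\TW$.
\end{prop}

The Gaussian case is due to Johnstone \cite{Joh}. For entries with finite moments and any limiting ratio, see \cite{KY,SX}. Part (ii) follows from this proposition and Theorem~\ref{thm:eig}(ii), because
\[
 \frac{d_+^{2/3}}{\rho^{1/3}}\cdot\frac{\sqrt{\sS}-\sqrt{d_+}}{4\sqrt{d_+}}=\sA .
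\]
The proof of Theorem~\ref{thm:main} is complete. \qed

\begin{rem}
The law of $J$ enters only through Propositions~\ref{prop:rigid}, \ref{prop:clt} and~\ref{prop:tw}. The proof therefore applies unchanged to any other disorder for which these three statements hold, whether or not its entries are identically distributed.
\end{rem}

\end{document}
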